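\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Sharp thresholds for high-degree maximal operators]{Sharp thresholds for high-degree generalizations of the Schr\"odinger maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s_k^*(n)$ be the critical Sobolev exponent in the local maximal estimate for the dispersive equation with symbol $\xi_1^k+\cdots+\xi_n^k$. For odd $k\geq3$ we prove that $s_k^*(n)=1/2$ if and only if $n\geq k$, that $s_k^*(n)\geq n/(2(n+1))$ in all dimensions, and that $s_k^*(2)=1/3$. Up to the endpoint, this answers Carleson's convergence question in every dimension for $k=3$. For even $k$ we prove that $\frac14+\frac{n-1}{4(n+2k-3)}\leq s_k^*(n)\leq\frac{n}{2(n+1)}$. The counterexamples come from finite differences and the Chinese remainder theorem. The upper bounds combine the method of Du and Zhang with a geometric argument for surfaces of negative curvature.
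\end{abstract}

\maketitle

\section{Introduction}

For a real form $P$ of degree $k\geq2$ on $\R^n$, set
\[
T_t^{(P)}f(x)=\frac1{(2\pi)^n}\int_{\R^n}\hat f(\xi)e^{i(\xi\cdot x+P(\xi)t)}\,d\xi .
\]
Carleson's question \cite{Car80} asks for which $s$ one has $T_t^{(P)}f\to f$ almost everywhere as $t\to0$, for every $f\in H^s(\R^n)$. It is governed by the estimate
\beq\label{max}
\|\sup_{0<t<1}|T_t^{(P)}f|\,\|_{L^1(B_n(0,1))}\leq C_s\|f\|_{H^s(\R^n)} .
\eeq
Let $s^*(P)$ be the infimum of the $s$ for which (\ref{max}) holds. Convergence fails for $s<s^*(P)$, by the Stein--Nikishin principle. All upper bounds for $s^*(P)$ in this paper are proved with $L^2$ in place of $L^1$, and they imply convergence. See \cite[Appendix A]{Pie20} for both deductions.

Our subject is the diagonal form $P_k(\xi)=\xi_1^k+\cdots+\xi_n^k$, for which we write $s_k^*(n)=s^*(P_k)$. It is classical that $s_k^*(1)=1/4$ \cite{Car80,DK82,KPV91} and that $s_k^*(n)\leq1/2$ \cite{BAD91,RVV06}. The value $s_2^*(n)=n/(2(n+1))$ is due to Bourgain \cite{Bou16}, Du, Guth and Li \cite{DGL17}, and Du and Zhang \cite{DZ19}. In higher degree, An, Chu and Pierce \cite{ACP23} proved
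\beq\label{ACP}
s_k^*(n)\geq\frac14+\frac{n-1}{4((k-1)n+1)}
\eeq
and asked for the exact value. Chu \cite{Chu26} recently proved $s_k^*(n)\geq1/3$ for odd $k$ and $n\geq2$. To our knowledge, $s_k^*(n)$ was not known for any pair $k\geq3$, $n\geq2$. Our main theorem determines it for two infinite families of pairs.

\begin{thm}\label{thm_odd}
Let $k\geq3$ be odd and let $n\geq2$.
\begin{enumerate}
\item[(i)] If $n\geq k$, then $s_k^*(n)=1/2$.
\item[(ii)] If $n<k$, then $\frac{n}{2(n+1)}\leq s_k^*(n)<\frac12$.
\item[(iii)] $s_k^*(2)=1/3$.
\end{enumerate}
\end{thm}

Thus the cubic problem is settled up to the endpoint: the threshold is $1/4$ for $n=1$, $1/3$ for $n=2$, and $1/2$ for all $n\geq3$. A linear change of variables turns $\xi_1^3+\xi_2^3$ into $\xi_1(\xi_1^2+\xi_2^2)$, so $1/3$ is also the threshold for the linear Zakharov--Kuznetsov equation in the plane.

\begin{thm}\label{thm_even}
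Let $k\geq4$ be even and let $n\geq2$. Then
\[
\frac14+\frac{n-1}{4(n+2k-3)}\leq s_k^*(n)\leq\frac{n}{2(n+1)} .
\]
Moreover $s_k^*(n)\geq 11/40$ whenever $n\geq3$.
\end{thm}

This lower bound is strictly larger than (\ref{ACP}) for every $n\geq3$. For fixed even $k$, the theorem shows that $1/2-s_k^*(n)$ has exact order $1/n$, whereas the right side of (\ref{ACP}) stays below $1/4+1/(4(k-1))$. The last assertion shows that for $n\geq3$ the excess over $1/4$ does not tend to zero with $k$; compare \cite[Remark 1.3]{ACP23}.

The change of behavior at $n=k$ is an instance of a general criterion.

\begin{thm}\label{thm_lines}
Let $P$ be a real form of degree $k\geq2$ with $\nabla P(\xi)\neq0$ for $\xi\neq0$. Then $s^*(P)\leq1/2$, with equality if and only if $P$ restricts to a nonconstant affine function on some line in $\R^n$.
\end{thm}

We do not obtain the exact value of $s_k^*(n)$ when $k\geq4$ is even, or when $k$ is odd and $3\leq n<k$. In each of these cases $n/(2(n+1))$ is one of our two bounds, and we have not been able to decide whether it is the truth. For $n=2$ and $k$ even, our lower bound coincides with (\ref{ACP}) and only the upper bound is new. We do not treat endpoints.

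\subsection{Method of proof}
Each counterexample is a finite set of frequencies whose phases can be aligned, at a given point $x$, by a suitable choice of $t$. No exponential sum has to be estimated. For odd $k$ the frequencies lie on a line, and a finite difference identity cancels the nonlinear terms of $P_k$ along it. For even $k$ we attach a different prime to each of the coordinates $2,\ldots,n$, and align these coordinates simultaneously by the Chinese remainder theorem.

The upper bounds are weighted $L^2$ estimates. The main difficulty is Theorem \ref{thm_odd}(iii). The graph of $P_k$ has negative curvature where $\xi_1\xi_2<0$, and the quadratic surface of negative curvature has threshold $1/2$. The Du--Zhang iteration loses a power when the weight concentrates on thin plates normal to an asymptotic direction of the surface. Lemma \ref{lemma_plates} shows that, at each point and each pair of scales, such concentration can be attributed to a single direction. So only a few strips of frequencies are affected at each point, and we treat these by a second induction. That induction closes because a segment of third order contact with the graph of $P_k$ cannot be too steep (Lemma \ref{lemma_flat}).

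\subsection{Related literature}
The bound (\ref{ACP}) was extended to other symbols by Eceizabarrena and Ponce-Vanegas \cite{EPV22} and by Chu and Pierce \cite{CP23}. The use of a line on which the symbol is affine goes back to Rogers, Vargas and Vega \cite{RVV06}. Chu \cite{Chu26} extended it to lines of finite contact. Lemma \ref{lemma_line} is her criterion in different coordinates, and the lower bound in Theorem \ref{thm_odd}(iii) is hers. The new point for $n\geq3$ is the construction of lines of maximal contact.

Our arithmetic examples treat the first coordinate as in \cite{Bou16,ACP23}. The idea of letting a lattice drift until it equidistributes is due to Luc\`a and Rogers \cite{LR19}. Frequencies in an affine congruence class were recently used for the quadratic problem on the torus by Cen, Gao and Zhang \cite{CGZ26}.

For even $k$ and $n=2$, Li, Zhao and Zhao \cite{LZZ21} proved $s_k^*(2)\leq1/2-1/(3k)$; their work is continued in higher dimensions in \cite{GLZZ22}. Our Proposition \ref{prop_DZ} is an affine invariant form of the iteration in \cite{DZ19}, which rests on the broad--narrow method of Bourgain and Guth \cite{BG11}. Barron, Erdo\u{g}an and Harris \cite{BEH21} adapted that iteration to hyperboloids. Decompositions of negatively curved surfaces into strips appear in \cite{BMV20,GO20}. The principle that transversality removes the loss caused by such strips underlies the bilinear decoupling theorem of Demeter and Wu \cite{DW25}.

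\subsection{Outline of the paper}
Section \ref{sec_counter} contains all the counterexamples. Section \ref{sec_reduction} reduces upper bounds to weighted estimates, and Section \ref{sec_lines} proves Theorem \ref{thm_lines}. Sections \ref{sec_DZ} and \ref{sec_negative} prove weighted estimates for model surfaces. Section \ref{sec_final} applies them to $P_k$.

\subsection{Notation}
We write $A\ll B$ for $|A|\leq CB$, and $A\approx B$ if $A\ll B\ll A$. Constants may depend on $n$, on the symbol, and on a small number $\ep>0$. The ball in $\R^m$ with center $c$ and radius $r$ is $B_m(c,r)$. Points of space-time are $z=(x,t)$, with dual variable $\zeta=(\xi,\tau)$. The function $F_Y$ is defined by restricting $\hat F$ to $Y$, or to $Y\times\R$ if $Y\subset\R^n$. We write $\partial_u=u\cdot\nabla$ and $w(X)=\int_Xw$.

\section{Construction of the counterexamples}\label{sec_counter}

\begin{lemma}\label{lemma_align}
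Let $P$ be a form of degree $k$, and let $\Omega\subset B_n(0,1)$ have positive measure. Suppose that for arbitrarily large $R$ there is a set $\Xi\subset B_n(0,O(R))$ of $\gg R^\sigma$ points, at mutual distances $\gg1$, with the following property. For each $x\in\Omega$ there is $0<t\ll R^{1-k}$ such that all the numbers $\lambda\cdot x+P(\lambda)t$, $\lambda\in\Xi$, lie within $1/2$ of one point of $\R/2\pi\Z$. Then $s^*(P)\geq\sigma/2$.
\end{lemma}

\begin{proof}
Let $\hat f$ be the indicator function of $\Xi+B_n(0,c)$, for a small constant $c$. On each ball the phase $\xi\cdot x+P(\xi)t$ varies by $O(c)$. Hence $|T_t^{(P)}f(x)|\gg|\Xi|$ for $x\in\Omega$ and the given $t$. Since $\|f\|_{H^s}\ll R^s|\Xi|^{1/2}$ for $s\geq0$, the estimate (\ref{max}) forces $s\geq\sigma/2$.
\end{proof}

In the rest of this section, $c>0$ is a sufficiently small constant.

\subsection{Lines of high contact}

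\begin{lemma}[{cf. \cite[Theorem 1.1]{Chu26}}]\label{lemma_line}
Suppose that $P(a+ub)=P(a)+\gamma u+O(u^r)$ as $u\to0$, where $a,b\in\R^n$, $\gamma\neq0$ and $r\geq2$. Then $s^*(P)\geq(r-1)/(2r)$. If $P(a+ub)=P(a)+\gamma u$ identically, then $s^*(P)\geq1/2$.
\end{lemma}

\begin{proof}
Take $\Xi=\{Ra+mb: m\in\Z,\ 0\leq m\leq cR^{1-1/r}\}$ and $t=-b\cdot x/(\gamma R^{k-1})$, which is positive on half of the unit ball. The terms of the phase that are linear in $m$ cancel, and the remainder is $O(R(m/R)^r)=O(c^r)$. Apply Lemma \ref{lemma_align}. For the last claim let $r\to\infty$.
\end{proof}

\begin{prop}\label{prop_odd}
Let $k\geq3$ be odd. Then $s_k^*(n)\geq n/(2(n+1))$ for $n<k$, and $s_k^*(n)\geq1/2$ for $n\geq k$.
\end{prop}

\begin{proof}
Let $N=\min\{n,k\}$ and $w_j=(-1)^j\binom Nj/j$ for $1\leq j\leq N$. The $N$th difference of a polynomial of degree less than $N$ vanishes, so
\[
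\sum_{j=1}^Nw_jj=-1,\qquad\sum_{j=1}^Nw_jj^i=0\quad(2\leq i\leq N).
\]
Since $k$ is odd, there are real $a_j$ with $a_j^k=w_j$. Put $b_j=ja_j$, and $a_j=b_j=0$ for $j>N$. Then
\[
P_k(a+ub)=\sum_{j=1}^Nw_j(1+ju)^k=P_k(a)-ku+O(u^{N+1}).
\]
If $N=k$ the error term vanishes, because the left side has degree at most $k$. Apply Lemma \ref{lemma_line}.
\end{proof}

The next lemma shows that these lines are best possible. It will be used for the upper bounds.

\begin{lemma}\label{lemma_flat}
Let $n<k$, $|a|\ll1$, $b\in\R^n$ and $0<\delta\ll1$. If $|\partial_b^iP_k(a)|\leq\delta$ for $2\leq i\leq n+1$, then $|\partial_bP_k(a)|\ll\delta^{1/(n+1)}$. In particular, $P_k$ is constant on every line on which it is affine.
\end{lemma}

\begin{proof}
By continuity we may assume that no $a_j$ vanishes. Put $z_j=b_j/a_j$ and $m_i=\sum_ja_j^kz_j^i$, so that $\partial_b^iP_k(a)=\frac{k!}{(k-i)!}m_i$ for $i\leq k$. With $\lambda=\delta^{1/(n+1)}$, consider
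\[
g(z)=z\prod_{|z_j|>\lambda}(1-z/z_j)=z+\sum_{i=2}^{n+1}g_iz^i .
\]
Then $g_i\ll\lambda^{-n}$, and $|g(z_j)|\leq2^n\lambda$ for every $j$. Therefore
\[
m_1=\sum_ja_j^kg(z_j)-\sum_{i=2}^{n+1}g_im_i\ll\lambda+\lambda^{-n}\delta\ll\lambda .\qedhere
\]
\end{proof}

\subsection{Arithmetic constructions}
In the next two proofs $\Omega=\{x\in B_n(0,1):x_1<-1/2\}$. The first coordinate of the frequency is $\lambda_1=R+m_1$, where $m_1$ runs over the integers in $[0,cR^{1/2}]$. If
\beq\label{window}
x_1+kR^{k-1}t\ll R^{-1/2},
\eeq
then $0<t\ll R^{1-k}$, and $\lambda_1x_1+\lambda_1^kt=Rx_1+R^kt+O(c)$. So it remains to align the other coordinates with a time satisfying (\ref{window}).

\begin{prop}\label{prop_CRT}
For all $n,k\geq2$ we have $s_k^*(n)\geq\frac14+\frac{n-1}{4(n+2k-3)}$.
\end{prop}

\begin{proof}
Let $Q$ be a large prime, let $q_2,\ldots,q_n$ be distinct primes in $(Q,2Q]$, and set $R=Q^{2(n+2k-3)}$. For $2\leq j\leq n$ and integers $0\leq m_j\leq cQ$ define
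\[
\lambda_j=R\Big(\frac Q{q_j}\Big)^{2/k}\Big(1+\frac{q_jm_j}{Q^2}\Big).
\]
This is an arithmetic progression in $m_j$, with difference $L_j\approx R/Q$. Consider the times $t=2\pi\nu R^{-k}Q^{2k-2}$ with $\nu\in\Z$. Then $\lambda_j^kt=2\pi\nu q_j^{-2}(Q^2+q_jm_j)^k$. In the binomial expansion, every term of degree at least two in $m_j$ lies in $2\pi\Z$. Hence, modulo $2\pi$ and up to a term independent of $m_j$,
\[
\lambda_jx_j+\lambda_j^kt\equiv m_j\Big(L_jx_j+2\pi\frac{kQ^{2k-2}\nu}{q_j}\Big).
\]
Fix $x\in\Omega$. Since $q_j\nmid kQ$, there is a class of $\nu$ modulo $q_j$ for which the bracket is within $\pi/q_j$ of $2\pi\Z$. For such $\nu$ the right side is $O(c)$ modulo $2\pi$. By the Chinese remainder theorem, these conditions hold for all $j$ on one class modulo $q_2\cdots q_n$. The corresponding times form a progression with difference
\[
\approx R^{-k}Q^{2k-2}Q^{n-1}=R^{1/2-k},
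\]
so one of them satisfies (\ref{window}). There are $\approx R^{1/2}Q^{n-1}$ frequencies, and Lemma \ref{lemma_align} applies.
\end{proof}

\begin{prop}\label{prop_uniform}
For all $n,k\geq3$ we have $s_k^*(n)\geq11/40$.
\end{prop}

\begin{proof}
Let $\alpha=-(k-2)/6$ and $\beta=\sqrt{(k-2)(2k-1)}/6$. In $(1+u+\alpha u^2)^k$ the coefficient of $u^3$ is zero and the coefficient of $u^4$ is $-\binom k2\beta^2$. Thus
\[
(1+u+\alpha u^2)^k+(1+\beta u^2)^k=2+ku+\gamma u^2+O(u^5),\qquad\gamma=\tbinom k2+k\alpha+k\beta>0 .
\]
Take $\lambda_2=R(1+u+\alpha u^2)$, $\lambda_3=R(1+\beta u^2)$ and $\lambda_j=0$ for $j>3$. Here $u=mR^{-1/4}$, and $m$ is an integer in $[0,cR^{1/20}]$. For $t=\theta R^{1-k}$ with $\theta\ll1$, these coordinates contribute to the phase, up to a term independent of $m$,
\[
mR^{3/4}(x_2+k\theta)+m^2R^{1/2}(\alpha x_2+\beta x_3+\gamma\theta)+O(c).
\]
Start from $\theta=-x_1/k$. Move $\theta$ by $O(R^{-1/2})$ so that the coefficient of $m^2$ lies in $2\pi\Z$. Then move it by $O(R^{-3/4})$ so that the coefficient of $m$ lies in $2\pi\Z$. The second step changes the quadratic term by $O(m^2R^{-1/4})=o(1)$, and (\ref{window}) holds. There are $\approx R^{11/20}$ frequencies.
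\end{proof}

\section{Reduction of the maximal function to a weighted estimate}\label{sec_reduction}

\subsection{Weights}
For $0\neq v\in\R^d$, let $\Wcal(v)$ be the set of measurable $w\geq0$ such that $\int_\R w(z+sv)\,ds\leq1$ for all $z$. By Fubini's theorem, $w(X)$ is at most $|v|$ times the measure of the projection of $X$ to $v^\perp$. In particular, for a box or ellipsoid $X$,
\beq\label{width}
w(X)\ll|v|\,|X|/(\text{least width of }X).
\eeq
Let $\omega(z)=(1+|z|)^{-10d}$. If $\hat F$ is supported in a fixed ball, then $|F|^2\ll|F|^2*\omega$. A constant multiple of $w*\omega$ lies in $\Wcal(v)$, and $w*\omega\ll|v|$ by (\ref{width}). So when bounding $\int|F|^2w$ we may assume that $w\ll|v|$. By monotone convergence we may also assume that $w$ has compact support.

\begin{lemma}\label{lemma_reduce}
Let $P$ be as in Theorem \ref{thm_lines}, and let $0\leq\beta<1$. Suppose that
\beq\label{weighted}
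\int|F|^2w\ll R^{-\beta}\|F\|_2^2
\eeq
for all $R\geq1$, all $w\in\Wcal(e_{n+1})$, and all $F\in L^2(\R^{n+1})$ with Fourier support in
\[
\{1/4\leq|\xi|\leq4,\ |\tau-P(\xi)|\leq1/R\}.
\]
Then (\ref{max}) holds, even with $L^2$ on the left, for all $s>(1-\beta)/2$.
\end{lemma}

\begin{proof}
Let $\hat g$ be supported in $1/2\leq|\xi|\leq2$. Choose a Schwartz function $\chi$ with $|\chi|\geq1$ on $B_n(0,1)$ and with $\hat\chi$ supported in a small ball. Then $F(x,t)=\chi(x/R)T_t^{(P)}g(x)$ has the required Fourier support.

Split the annulus into finitely many pieces, on each of which some $|\partial_jP|\gg1$ and $P$ may replace $\xi_j$ as a coordinate. For such a piece, Plancherel's theorem bounds the $L^2$ norm of the solution on each hyperplane $\{x_j=\mathrm{const}\}$ by $O(\|g\|_2)$. Hence $\|F\|_2^2\ll R\|g\|_2^2$. Taking the supremum over $w$ in (\ref{weighted}) gives
\[
\int_{B_n(0,R)}\sup_{t\in\R}|T_t^{(P)}g|^2\,dx\ll R^{1-\beta}\|g\|_2^2 .
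\]
By scaling, the maximal operator maps functions of frequency $\approx R$ from $L^2$ to $L^2(B_n(0,1))$ with norm $O(R^{(1-\beta)/2})$. Now sum over dyadic $R$, and treat $|\xi|\leq1$ by Cauchy--Schwarz.
\end{proof}

Since we may assume $w\ll1$, the hypothesis always holds with $\beta=0$. This recovers $s^*(P)\leq1/2$.

\subsection{Broad and narrow cubes}\label{sec_broad}
We use the multilinear restriction theorem of Bennett, Carbery and Tao \cite[Theorem 1.16 and Lemma 2.2]{BCT06}, in the following form. Let $d\geq2$ and $r=2/(d-1)$. Let $S_1,\ldots,S_d\subset\R^d$ be smooth graphs of bounded diameter and bounded $C^2$ norm, such that every normal to $S_i$ is close to $e_i$. If $\hat H_i$ is supported within $O(1/R)$ of $S_i$, then for every cube $Q$ of side $O(R)$,
\beq\label{BCT}
\int_Q\prod_{i=1}^d|H_i|^r\ll R^{\ep-dr/2}\prod_{i=1}^d\|H_i\|_2^r .
\eeq
We also use Bernstein's inequality: $\|H\|_p\ll\|H\|_r$ for $0<r\leq p\leq\infty$, if $\hat H$ is supported in a fixed ball.

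Fix a Schwartz function $\psi$ with $|\psi|\geq1$ on $[0,1]^d$ and $\hat\psi$ supported in the unit ball. For a cube $B$, let $\psi_B$ be the corresponding translate and dilate of $\psi$. Let $\rho$ be a small dyadic number and let $R\geq1/\rho$. We let $\kappa$ run over the dyadic frequency cubes of side $\rho$. We let $B$ and $Q$ run over the dyadic spatial cubes of side $1/\rho$ and of side in $[R,2R)$, respectively.

Let $\hat F$ be supported in a fixed ball. Let $\Gcal$ be a set of $O(1)$ smooth real functions, bounded in $C^2$ on the double of that ball, such that $|G|\leq1/R$ on the support of $\hat F$ for all $G\in\Gcal$. Fix $p\geq2$ and put
\[
N(B)=\max_\kappa\|\psi_BF_\kappa\|_p .
\]
Call $\kappa$ \emph{significant} for $B$ if $\|\psi_BF_\kappa\|_p>\rho^{d+1}N(B)$. Then
\beq\label{insig}
\sum_{\kappa\text{ not significant}}\|\psi_BF_\kappa\|_p\ll\rho N(B),\qquad\|\psi_BF\|_p\ll\rho^{-d}N(B).
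\eeq
Set $\gamma=1/(10d)$. Call $B$ \emph{narrow} if there is a unit vector $\nu$ such that $|\partial_\nu G|\leq\rho^\gamma$ on every significant $\kappa$, for every $G\in\Gcal$. Otherwise call $B$ \emph{broad}.

\begin{lemma}\label{lemma_broad}
For any numbers $b_B\geq0$,
\[
\sum_{B\text{ broad}}b_BN(B)^2\ll\rho^{-O(1)}R^\ep\sup_Q\Big(R^{-d}\sum_{B\subset Q}b_B^d\Big)^{1/d}\|F\|_2^2 ,
\]
where the exponent $O(1)$ depends only on $d$.
\end{lemma}

\begin{proof}
For a broad cube $B$ we can successively choose $G_i\in\Gcal$ and points in significant cubes $\kappa_i$, for $1\leq i\leq d$, so that each gradient $\nabla G_i$ is at distance more than $\rho^\gamma$ from the span of the previous ones. Let $\zeta_i$ be the center of $\kappa_i$. The matrix $M$ with rows $\nabla G_i(\zeta_i)$ then has $|\det M|\gg\rho^{1/10}$. There are $\rho^{-O(1)}$ possible choices of $(\kappa_i,G_i)_i$, so we may restrict to the cubes $B$ sharing one choice.

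In the variable $M(\zeta-\zeta_i)/\rho$, the function $G_i/\rho$ equals the $i$th coordinate plus a constant, up to an error $O(\rho^{4/5})$ in $C^2$ on bounded sets. Hence (\ref{BCT}) holds, with an extra factor $\rho^{-O(1)}$, for the functions $H_i=\psi_Q\,F_{\kappa_i}(\cdot-h_i)$ and any $h_i\in\R^d$. By significance and Bernstein's inequality, for every $z\in B$ and every $i$,
\[
N(B)^r\ll\rho^{-O(1)}\int|F_{\kappa_i}(z-h)|^r\omega(\rho h)\,dh .
\]
Multiply these inequalities, integrate over $z\in B$, and sum over $B\subset Q$. Then (\ref{BCT}) and Jensen's inequality give
\[
\sum_{B\subset Q}N(B)^{dr}\ll\rho^{-O(1)}R^{\ep-dr/2}m(Q)^{dr/2},\qquad
m(Q)=\sum_i\int\|\psi_QF_{\kappa_i}(\cdot-h)\|_2^2\,\omega(\rho h)\,dh .
\]
The exponents $d$ and $dr/2$ are conjugate, and $\sum_Qm(Q)\ll\rho^{-d}\|F\|_2^2$. Apply H\"older's inequality in each $Q$ and sum.
\end{proof}

\section{Symbols with threshold below $1/2$}\label{sec_lines}

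Theorem \ref{thm_lines} follows from Lemma \ref{lemma_line}, Lemma \ref{lemma_reduce}, and the next proposition.

\begin{prop}\label{prop_lines}
Suppose that $P$ is constant on every line on which it is affine. Then (\ref{weighted}) holds for some $\beta>0$.
\end{prop}

\begin{proof}
By hypothesis, $\partial_uP(\xi)$ vanishes wherever all the $\partial_u^jP(\xi)$ with $j\geq2$ vanish. So the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98} gives, for each $D$, an exponent $0<a\leq1$ with
\beq\label{Loj}
|\partial_uP(\xi)|\ll_D\Big(\sum_{j=2}^k|\partial_u^jP(\xi)|\Big)^a\qquad(|\xi|\leq D,\ |u|\leq1).
\eeq
For a subspace $V\subset\R^n$, let $\Pcal_V$ be the space of real polynomials of degree at most $k$ on $V\times\R$, with the $L^2$ norm of the unit ball. It contains $G_0=\tau-P(\xi)$. We prove the following statement $S(m,\ell)$. The case $S(n,1)$ gives the proposition.

\smallskip
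\emph{For every $D$ there is $0<\beta\leq1$ such that (\ref{weighted}) holds on $V\times\R$, uniformly in $V$ and $\Ical$, whenever $\dim V=m$, $\Ical\subset\Pcal_V$ is an $\ell$-dimensional subspace containing $G_0$, and $\hat F$ is supported in}
\[
Z=\{\zeta:|\zeta|\leq D,\ |G(\zeta)|\leq\|G\|/R\text{ for all }G\in\Ical\}.
\]

We may assume that $R$ is large, $Z\neq\emptyset$ and $w\ll1$. If $m=0$, then $Z$ lies in an interval of length $O(1/R)$, so $\|F\|_\infty^2\ll R^{-1}\|F\|_2^2$. If $\Ical=\Pcal_V$, then $Z$ is empty. So it suffices to deduce $S(m,\ell)$ from $S(m-1,1)$ and $S(m,\ell+1)$. Let $d=m+1$, let $\rho\approx R^{-\ep_0}$ for a small $\ep_0>0$, and put $\eta=\rho^{\gamma/2}$.

\emph{Case 1: some unit vector $\nu=(u,c)\in V\times\R$ satisfies $\mathrm{dist}(\partial_\nu G,\Ical)\leq\eta\|G\|$ for all $G\in\Ical$.} Iterating, we find $\mathrm{dist}(\partial_\nu^jG_0,\Ical)\ll\eta$ for $j\leq k$. Thus $\partial_\nu^jG_0\ll\eta$ on $Z$. This says that $c-\partial_uP(\xi)\ll\eta$ and that $\partial_u^jP(\xi)\ll\eta$ for $j\geq2$. By (\ref{Loj}), both $\partial_uP(\xi)$ and $c$ are $O(\eta^a)$, and so $|u|\approx1$.

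Let $\xi'$ be the projection of $\xi$ to $V'=V\cap u^\perp$. Taylor's formula gives $\tau-P(\xi')\ll\eta^a$ on $Z$. Therefore $S(m-1,1)$ applies, with $R\approx\eta^{-a}$, to the restriction of $F$ to each translate of $V'\times\R$. Integrating over the translates gives (\ref{weighted}) with a positive exponent.

\emph{Case 2: there is no such vector.} Apply \S\ref{sec_broad} with $p=2$, taking for $\Gcal$ an orthonormal basis of $\Ical$. Let $B$ be narrow, with vector $\nu$. Choose $G\in\Ical$ of norm one such that the component $G'$ of $\partial_\nu G$ orthogonal to $\Ical$ has norm greater than $\eta$. Within distance $\rho$ of the significant cubes, unit elements of $\Ical$ are $O(\rho)$ and $\partial_\nu G\ll\eta^2$. Hence $G'\ll\eta\|G'\|$ there.

So $S(m,\ell+1)$ applies to $\psi_B\sum_{\kappa\text{ significant}}F_\kappa$, with the space $\Ical+\R G'$, with $D+1$ in place of $D$, and with $R\approx1/\eta$. If $\beta'$ is the resulting exponent, then by (\ref{insig}),
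\[
\int_B|F|^2w\ll\eta^{\beta'}\big(\|\psi_BF\|_2^2+N(B)^2\big).
\]
Since $N(B)^2\leq\sum_\kappa\|\psi_BF_\kappa\|_2^2$, the narrow cubes contribute $O(\eta^{\beta'}\|F\|_2^2)$ in total.

For a broad cube, $\int_B|F|^2w\ll\rho^{-O(1)}w(B)N(B)^2$. We have $w(B)\ll\rho^{-d}$, and $w(Q)\ll R^{d-1}$ by (\ref{width}). By Lemma \ref{lemma_broad}, the broad cubes contribute $\ll\rho^{-O(1)}R^{\ep-1/d}\|F\|_2^2$. This is a power saving once $\ep$ and $\ep_0$ are small.
\end{proof}

\section{An affine invariant weighted estimate}\label{sec_DZ}

From now on $n\geq2$ and $d=n+1$. Fix $\ep>0$, and fix a small $c_0>0$ depending on $k$. We use dyadic constants $K$, $K_1$, $1/\rho$, each sufficiently large in terms of $\ep$ and the preceding ones. We put $\eta=K^{-k-3}$. Implied constants do not depend on $K,K_1,\rho$ unless a subscript says so.

\subsection{Models and charts}
Let $U=[-1,1]^n$ and $J=\mathrm{diag}(1,-1)$. A \emph{model} is a function $\phi$ with $\phi(0)=0$ and $\nabla\phi(0)=0$, together with a domain, of one of three types.
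\begin{itemize}
\item \emph{Elliptic:} $\phi$ is smooth, $\|\nabla^2\phi-I\|\leq\rho$ on $\R^n$, and the domain is $U$.
\item \emph{Hyperbolic:} $n=2$, $\phi$ is a polynomial of degree at most $k$, the domain is $U$, and $\|\nabla^2\phi-J\|\leq c_0$ on the domain.
\item \emph{Thin:} the same as hyperbolic, but with domain $[-1,1]\times[-h,h]$ for some $0<h<1$.
\end{itemize}
For a subset $E$ of the domain, a \emph{$(\phi,E,R)$-function} is an $F\in L^2(\R^d)$ with Fourier support in $\{\xi\in E,\ |\tau-\phi(\xi)|\leq1/R\}$.

A \emph{chart} of scale $T\geq1$ from a model $\phi$ to a model $\phi'$ is an affine map $A\xi'=\xi_0+A_0\xi'$, with $\|A_0\|\leq1$, such that identically
\[
\phi(A\xi')=\phi(\xi_0)+\nabla\phi(\xi_0)\cdot A_0\xi'+\phi'(\xi')/T .
\]
We also require one of two conditions. Either $A_0=T^{-1/2}I$ and the two models have the same type, or $\phi'$ is hyperbolic and $\phi$ is hyperbolic or thin. The \emph{image} of the chart is the image under $A$ of the domain of $\phi'$. The chart \emph{meets} $E$ if its image does. To a chart we associate the linear map
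\[
\Lambda(\xi',\tau')=(A_0\xi',\ \nabla\phi(\xi_0)\cdot A_0\xi'+\tau'/T).
\]
The identity is a chart. A composition of charts is a chart, and the scales and the maps $\Lambda$ multiply.

Charts are used for rescaling. Suppose that $F$ is a $(\phi,E,R)$-function, where $E$ lies in the image of a chart with $T\leq R$. Then $|F(z)|=|F'(\Lambda^\tr z)|$ for a $(\phi',A^{-1}E,R/T)$-function $F'$, and
\beq\label{rescale}
\frac{\int|F|^2w}{\|F\|_2^2}=\frac{\int|F'|^2w'}{\|F'\|_2^2},\qquad w'=w\circ\Lambda^{-\tr}.
\eeq
If $w\in\Wcal(v)$, then $w'\in\Wcal(\Lambda^\tr v)$.

Write $\Sigma_g(\xi,\tau)=(\xi,\tau+g\cdot\xi)$. If $\xi'$ and $\xi=A\xi'$ lie in the respective domains, then
\beq\label{shear}
\Lambda=\Sigma_{\nabla\phi(\xi)}\,\mathrm{diag}(A_0,1/T)\,\Sigma_{\nabla\phi'(\xi')}^{-1},
\eeq
and both shears are bounded. So for a chart meeting the domain, the singular values of $\Lambda$ are comparable to those of $\mathrm{diag}(A_0,1/T)$.

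Call a model \emph{regular} unless it is thin with $h>\rho/4$. Translation and dilation give two covering facts.
\begin{enumerate}
\item[(C1)] For a regular model, the part of the domain in a dyadic cube of side $r\in[\rho,1]$ lies in the image of a chart of scale $4r^{-2}$, leading to a model of the same type.
\item[(C2)] For a model that is not regular, the domain is covered by $O(1/\rho)$ images of charts of scale $h^{-2}\ll\rho^{-2}$, leading to hyperbolic models.
\end{enumerate}

\subsection{Asymptotic directions}
For a hyperbolic or thin model and a unit vector $\nu=(u,c)\in\R^2\times\R$, let $Z(\nu)$ be the set of $\xi$ in the domain with
\[
|\partial_u\phi(\xi)-c|\leq\eta,\qquad|\partial_u^2\phi(\xi)|\leq\eta .
\]
These are the points where $\nu$ is nearly an asymptotic direction of the graph. Partition $U$ into dyadic squares of side $1/K$, which we call \emph{$K$-squares}.

\begin{lemma}\label{lemma_strips}
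For a regular model that is hyperbolic or thin, there is a family $\Fcal$ of unions of $K$-squares with the following properties.
\begin{enumerate}
\item[(i)] $\Fcal$ contains the $K$-squares, is closed under nonempty intersections, and has overlap $O(1)$.
\item[(ii)] The part of the domain in any member of $\Fcal$ is covered by $O(1)$ images of charts with $K\ll T\ll K^2$.
\item[(iii)] Each $Z(\nu)$ is covered by $O(1)$ members of $\Fcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z(\nu)\neq\emptyset$, then $|u|\approx1$ and $u$ is nearly parallel to a diagonal. In the thin case $|\partial_1\partial_u\phi|\gg1$ on the domain and $h\leq\eta$. So $Z(\nu)$ has diameter $O(\eta)$, and the $K$-squares alone suffice.

Let $\phi$ be hyperbolic. The coefficients of $\phi-\frac12(\xi_1^2-\xi_2^2)$ are $O(c_0)$, so $\nabla^2\phi$ is close to $J$ on $B_2(0,100)$. A \emph{ruling} is a line meeting $U$ whose unit direction $u$ satisfies $|\partial_u^2\phi|\leq K^{-2}$ along its part in $B_2(0,10)$. Choose a maximal family of rulings whose parts in this ball are $1/K$-separated in Hausdorff distance. For each of them form a \emph{strip}, the union of the $K$-squares that come within $2/K$ of it. Let $\Fcal$ consist of the $K$-squares and the nonempty intersections of strips. A ruling that passes within $O(1/K)$ of $\xi\in U$ has direction within $O(1/K)$ of one of the two null directions of $\nabla^2\phi(\xi)$. Hence $\xi$ lies in $O(1)$ strips, and (i) follows.

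For (ii), by (C1) it is enough to consider a strip. Take orthonormal coordinates $(s,y)$ in which its ruling is $y=y_0$. On $|s|,|y|\leq5$ the polynomial $K\phi(s,y_0+y/K)$ has bounded second derivatives, and hence bounded higher derivatives. Its Hessian determinant is close to $-1$. At any point of the rescaled strip, a linear map with bounded norm and bounded inverse takes the Hessian to $J$. A further dilation by a small constant produces a hyperbolic model. The rescaled strip is covered by $O(1)$ of the resulting images, and $T\approx K$.

For (iii), take orthonormal coordinates $(s,y)$ with $s$ along $u$, and put $c'=c/|u|$. Here $|\phi_{sy}|\approx1$ and $\phi_{ss}$ is small. So the equation $\phi_s=c'$ defines a graph $y=\Upsilon(s)$ over $|s|\leq10$, and $Z(\nu)$ lies within $O(\eta)$ of it. The projection of $Z(\nu)$ to the $s$-axis is semialgebraic of bounded complexity, so it consists of $O(1)$ intervals. On these intervals $\Upsilon'=-\phi_{ss}/\phi_{sy}\ll\eta$. If they all have length at most $1/K$, then $O(1)$ squares cover $Z(\nu)$.

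Otherwise there is $(s_0,y_0)\in Z(\nu)$ such that $\phi_s(s,y_0)-c'\ll\eta$ on an interval of length $1/K$. This is a polynomial in $s$ of degree less than $k$. So it and its derivative are $O(K^k\eta)=O(K^{-3})$ for $|s|\leq10$. Thus $y=y_0$ is a ruling, and $\Upsilon-y_0\ll K^{-3}$. It follows that $Z(\nu)$ lies in one strip.
\end{proof}

For an elliptic model we set $\Fcal=\emptyset$. If $Y$ is a union of $O(1)$ members of $\Fcal$, then inclusion--exclusion gives the pointwise bound
\beq\label{incl}
|F_Y|^2\ll\sum_{\sigma\in\Fcal}|F_\sigma|^2 .
\eeq

\subsection{The iteration}
Let $q=d/2$ and $p=2(n+1)/(n-1)$, so that $1/q+2/p=1$. For a bounded, compactly supported $w\geq0$, define
\[
M_w(X)=\sup_z\frac1{|X|}\int_{z+X}w^q,\qquad
[w]=\sup\,M_w(X_\Lambda)\,M_w\big((R/T)X_\Lambda\big).
\]
Here $X_\Lambda=\Lambda^{-\tr}B_d(0,1/\rho)$, and the last supremum runs over all charts that meet $E$ and have $T\leq R$. Because charts compose, $[w]$ does not increase under the rescaling (\ref{rescale}).

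\begin{prop}\label{prop_DZ}
For every model $\phi$ and every $(\phi,E,R)$-function $F$ with $R\geq1$,
\[
\int|F|^2w\leq C_\ep R^\ep[w]^{1/d}\|F\|_2^2 .
\]
\end{prop}

We use the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD15}, extended to cylinders by Fubini's theorem. Let $S\subset\R^n$ be a compact $C^3$ hypersurface with definite second fundamental form. Suppose that a linear surjection $\R^{n+1}\to\R^n$ maps the Fourier supports of functions $H_\alpha$ into the $K_1^{-2}$-neighborhoods of boundedly overlapping caps of $S$, each of diameter $O(1/K_1)$. Then
\beq\label{dec}
\Big\|\sum_\alpha H_\alpha\Big\|_p^2\leq CK_1^{\ep/2}\sum_\alpha\|H_\alpha\|_p^2 .
\eeq
The constant depends on $\ep$, the overlap, and the $C^3$ and curvature bounds for $S$.

\begin{proof}[Proof of Proposition \ref{prop_DZ}]
Put $b_B=\|w\|_{L^q(B)}$, so that $\int_B|F|^2w\leq b_B\|F\|_{L^p(B)}^2$. Since $d=2q$, the identity chart gives
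\beq\label{identity}
R^{-d}\sum_{B\subset Q}b_B^d\ll_\rho[w] .
\eeq
When $R\ll_\rho1$, the same chart gives $b_B\ll_\rho[w]^{1/d}$, and the proposition follows from Bernstein's inequality.

We now induct on $R$, first for elliptic and hyperbolic models and then for thin ones. A model that is not regular reduces by (C2) to the hyperbolic case, which by then is proved. So let $\phi$ be regular. In the elliptic and hyperbolic cases, apply \S\ref{sec_broad} with $\Gcal=\{\tau-\phi(\xi)\}$. By (\ref{insig}), (\ref{identity}) and Lemma \ref{lemma_broad}, the broad cubes contribute $\ll_\rho R^\ep[w]^{1/d}\|F\|_2^2$. In the thin case we define significance in the same way, and declare every cube narrow.

\emph{Step 1: decoupling.} Let $\alpha$ run over the dyadic cubes of side $1/K_1$ in $U$. We claim that for narrow $B$,
\beq\label{narrow}
\|F\|_{L^p(B)}^2\ll\sum_{\sigma\in\Fcal}\|\psi_BF_\sigma\|_p^2+K_1^\ep\sum_\alpha\|\psi_BF_\alpha\|_p^2+\sum_\kappa\|\psi_BF_\kappa\|_p^2 .
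\eeq
In the elliptic and hyperbolic cases, let $\nu=(u,c)$ be the vector attached to $B$. Then $|\partial_u\phi-c|\leq\rho^\gamma$ on the significant cubes, and so $|u|\approx1$. In the hyperbolic case let $Y$ be a union of $O(1)$ members of $\Fcal$ covering $Z(\nu)$. In the other two cases let $Y=\emptyset$. By inclusion--exclusion, $F_Y$ is controlled by the first sum in (\ref{narrow}).

For $\alpha\not\subset Y$, let $H_\alpha$ be $\psi_B$ times the sum of the significant $F_\kappa$ lying over $\alpha$. By (\ref{insig}), it suffices to prove (\ref{dec}) for these functions with a constant depending only on $\eta$. Indeed, that constant is at most $K_1^{\ep/2}$, and the insignificant cubes cost at most $O(K_1^\ep\rho^2N(B)^2)=O(N(B)^2)$. We exhibit the projection in each case.

In the elliptic case, the significant cubes lie within $O(\rho^\gamma)$ of the set $\{u\cdot\xi=c,\ \tau=|\xi|^2/2\}$. Projection along $(u,0)$ maps this set to a paraboloid. In the thin case, projection to $(\xi_1,\tau)$ maps all the cubes to within $O(\rho)$ of the curve $\tau=\phi(\xi_1,0)$, whose curvature is $\approx1$.

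In the hyperbolic case, take orthonormal coordinates $(s,y)$ with $s$ along $u$, and put $c'=c/|u|$. The significant cubes outside $Y$ have $|\phi_{ss}|>\eta$. Since $|\nabla\phi_s|\gg1$, they lie over the $O(\rho^\gamma)$-neighborhood of the curve $\phi_s=c'$. The relevant part of this curve consists of $O_\eta(1)$ arcs $s=S(y)$, on which $|\phi_{ss}|\gg\eta$ and $\|S\|_{C^3}\ll_\eta1$. The projection $(s,y,\tau)\mapsto(y,\tau-c's)$ maps the graph of $\phi$ over such an arc to the graph of
\[
g(y)=\phi(S(y),y)-c'S(y),\qquad\text{for which}\qquad|g''|=|\det\nabla^2\phi|/|\phi_{ss}|\gg1 .
\]
We apply (\ref{dec}) to each arc separately. Since $\rho^\gamma$ is much smaller than $K_1^{-2}$, this proves (\ref{narrow}) in all three cases.

\emph{Step 2: redistribution of the weight.} Let $H$ be any of the functions $F_\sigma,F_\alpha,F_\kappa$. We claim that there is a weight $\tilde w$ with
\beq\label{redist}
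\sum_Bb_B\|\psi_BH\|_p^2\ll\int|H|^2\tilde w,\qquad[\tilde w]\ll[w].
\eeq
By the decay of $\psi$, the left side is
\[
\ll\sum_{j\in\Z^d}\omega(j)\sum_Bb_{B+j/\rho}\|H\|_{L^p(B)}^2\ll\sum_Bb_{B+j_0/\rho}\|H\|_{L^p(B)}^2
\]
for some $j_0\in\Z^d$. On each $B$, let $\tilde w$ be the multiple of $|H|^{p-2}$ whose $L^q(B)$ norm is $b_{B+j_0/\rho}$. The last sum then equals $\int|H|^2\tilde w$. By (\ref{shear}), every ellipsoid $X$ in the definition of $[w]$ contains a ball of radius $\gg1/\rho$. Hence $M_{\tilde w}(X)\ll M_w(X)$, and (\ref{redist}) follows.

\emph{Step 3: induction.} Multiply (\ref{narrow}) by $b_B$, sum over $B$, and use (\ref{redist}). By Lemma \ref{lemma_strips} and (C1), each $F_\sigma$, $F_\alpha$, $F_\kappa$ splits into $O(1)$ orthogonal parts lying over images of charts. The scales of these charts are $\gg K$, $\gg K_1^2$ and $\gg\rho^{-2}$, respectively. Rescale each part and apply the inductive hypothesis. Each of the three families has bounded overlap, so the narrow cubes contribute
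\[
\ll(K^{-\ep}+K_1^{-\ep}+\rho^{2\ep})\,C_\ep R^\ep[w]^{1/d}\|F\|_2^2 .
\]
By the choice of $K,K_1,\rho$, this is at most half of the desired bound. The broad cubes contribute at most the other half if $C_\ep$ is large.
\end{proof}

\begin{cor}\label{cor_elliptic}
Let $\phi$ be elliptic and let $w\in\Wcal(v)$ with $|v|\approx1$. Then $\int|F|^2w\ll_\rho R^{\ep-1/(n+1)}\|F\|_2^2$ for every $(\phi,U,R)$-function $F$.
\end{cor}

\begin{proof}
We may assume $w\ll1$, so that $w^q\ll w$. Every chart has $A_0=T^{-1/2}I$, so $X_\Lambda$ has least width $\gg T^{1/2}$. By (\ref{width}), $[w]\ll\sup_T\,T^{-1/2}\cdot T^{1/2}R^{-1}=R^{-1}$.
\end{proof}

\section{Surfaces of negative curvature}\label{sec_negative}

In this section $n=2$. For $0<a\leq b$, an \emph{$(a,b)$-plate} with unit normal $\nu$ is a set of the form
\[
\{z\in\R^3:|z-z_0|\leq b,\ |(z-z_0)\cdot\nu|\leq a\}.
\]
By (\ref{width}), a weight in $\Wcal(v)$ with $|v|=1$ gives mass $O(b^2)$ to a plate. The next lemma improves this, after one direction is excluded at each point.

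\begin{lemma}\label{lemma_plates}
Let $w\in\Wcal(v)$ be integrable, with $|v|=1$, and fix $0<a\leq b$. One can label the points $z$ of a measurable set by unit vectors $\nu(z)$, taking finitely many values, so that the following holds. For every $(a,b)$-plate $\Pi$ with normal $\nu$ and every $0<\delta<1$,
\[
w\big(\{z\in\Pi:z\text{ has no label, or }\min_\pm|\nu(z)\pm\nu|\geq\delta\}\big)\ll\delta^{-1}a^{1/2}b^{3/2}.
\]
\end{lemma}

\begin{proof}
As long as possible, choose $(a,b)$-plates $\Pi_1,\Pi_2,\ldots$ such that $X_i=\Pi_i\setminus\bigcup_{j<i}\Pi_j$ has $w(X_i)\geq a^{1/2}b^{3/2}$. The process stops because $w$ is integrable. Label the points of $X_i$ by the normal of $\Pi_i$. The unlabelled part of any plate $\Pi$ has mass less than $a^{1/2}b^{3/2}$.

The sets $X_i$ that meet $\Pi$ are disjoint and lie in a ball of radius $3b$, which has mass $O(b^2)$. So there are $O((b/a)^{1/2})$ of them. If the normal of $\Pi_i$ is at distance at least $\delta$ from $\pm\nu$, then $\Pi\cap\Pi_i$ lies in a box with sides $O(a)$, $O(a/\delta)$, $O(b)$. By (\ref{width}) this box has mass $O(ab/\delta)$. Multiply the two bounds.
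\end{proof}

\begin{prop}\label{prop_negative}
Let $\phi$ be hyperbolic or thin, let $w\in\Wcal(v)$, and let $\Theta$ be the supremum of $T^{1/3}|\Lambda^\tr v|$ over all charts meeting $E$. Then for every $(\phi,E,R)$-function $F$ with $R\geq1$,
\[
\int|F|^2w\leq C'_\ep R^{3\ep-1/3}\,\Theta\,\|F\|_2^2 .
\]
\end{prop}

\begin{proof}
By homogeneity we may take $|v|=1$. Then $\Theta\geq1$, and we may assume that $w\ll1$ has compact support. This settles the case $R\ll_\rho1$. Under rescaling by a chart of scale $T$, the vector $v$ becomes $\Lambda^\tr v$, and $\Theta$ is replaced by a number at most $T^{-1/3}\Theta$. So the right side of the claimed bound gains a factor $T^{-3\ep}$. We induct on $R$, first for hyperbolic models and then for thin ones. By (C2) we may assume that $\phi$ is regular.

Apply Lemma \ref{lemma_plates} to each pair $a\leq b$ from the set $\{R^{j\ep}:0\leq j\leq\lceil2/\ep\rceil\}$. Each point $z$ receives $O(\ep^{-2})=O(1)$ labels. By Lemma \ref{lemma_strips}, there is a union $Y(z)$ of $O(1)$ members of $\Fcal$ that covers $Z(\nu)$ for every label $\nu$ of $z$. We choose it to depend only on the labels. For a $K$-square $\sigma$, let $w_\sigma$ be the restriction of $w$ to the set of $z$ with $\sigma\not\subset Y(z)$. By (\ref{incl}) and Cauchy--Schwarz,
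\beq\label{split}
\int|F|^2w\ll\sum_{\sigma\in\Fcal}\int|F_\sigma|^2w+K^2\sum_{K\text{-squares }\sigma}\int|F_\sigma|^2w_\sigma .
\eeq
By Lemma \ref{lemma_strips} and the inductive hypothesis, the first sum is $O(K^{-3\ep})$ times the desired bound. For the second sum we will show that
\beq\label{goodweight}
[w_\sigma]\ll_\rho R^{4\ep-1},
\eeq
where $[w_\sigma]$ is formed with $E\cap\sigma$ in place of $E$. Proposition \ref{prop_DZ} then bounds the second term of (\ref{split}) by $O_\rho(R^{3\ep-1/3}\|F\|_2^2)$, and the induction closes.

Consider a chart with $T\leq R$ whose image contains a point $\xi=A\xi'\in E\cap\sigma$. Let $1/a_0\geq1/b_0$ be the singular values of $A_0$. Since $\nabla^2\phi'(\xi')=TA_0^\tr\nabla^2\phi(\xi)A_0$, taking determinants gives $a_0b_0\approx T$. Also $1\leq a_0\leq b_0\ll T$. For $1\leq\lambda\leq R/(T\rho)$, the ellipsoid $X=\lambda\Lambda^{-\tr}B_3(0,1)$ has semiaxes comparable to $\lambda a_0,\lambda b_0,\lambda T$, by (\ref{shear}). We claim that
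\beq\label{density}
M_{w_\sigma}(X)\ll_\eta R^{2\ep}\lambda^{-1}T^{-1/2}.
\eeq
Multiplying the cases $\lambda=1/\rho$ and $\lambda=R/(T\rho)$ gives (\ref{goodweight}).

Recall that $w_\sigma^q\ll w_\sigma$. If $b_0/a_0\leq\eta^{-2}$, then (\ref{density}) follows from (\ref{width}). Otherwise choose a unit vector $u'$ with $|A_0u'|=1/a_0$. Let $\nu=(u,c)$ be the unit vector in the direction of
\[
\Lambda(u',\partial_{u'}\phi'(\xi'))=(A_0u',\nabla\phi(\xi)\cdot A_0u'),
\]
a vector of length $\approx1/a_0$. Then
\beq\label{null}
\partial_u\phi(\xi)=c,\qquad\partial_u^2\phi(\xi)\ll a_0^2/T\ll\eta^2,\qquad z\cdot\nu\ll\lambda a_0\quad(z\in X).
\eeq
Round $\lambda a_0$ and $\lambda b_0$ up to powers $a$ and $b$ of $R^\ep$. These belong to our list, since $\lambda b_0\ll R/\rho$. By (\ref{null}), any translate of $X$ is covered by $O(T/b_0)$ $(a,b)$-plates with normal $\nu$.

Suppose that $w_\sigma(z)\neq0$ and that $\nu_1$ is a label of $z$. Then $\sigma$ is disjoint from $Y(z)$, so $\xi\notin Z(\nu_1)=Z(-\nu_1)$. The two expressions defining $Z(\nu)$ are Lipschitz in $\nu$. Comparing with (\ref{null}), we get $|\nu_1\pm\nu|\gg\eta$. So by Lemma \ref{lemma_plates}, each of our plates has $w_\sigma$-mass $\ll\eta^{-1}R^{2\ep}\lambda^2a_0^{1/2}b_0^{3/2}$. Therefore
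\[
M_{w_\sigma}(X)\ll_\eta\frac{T}{b_0}\cdot\frac{R^{2\ep}\lambda^2a_0^{1/2}b_0^{3/2}}{\lambda^3a_0b_0T}=\frac{R^{2\ep}}{\lambda(a_0b_0)^{1/2}},
\]
which is (\ref{density}).
\end{proof}

\section{Application to diagonal forms and concluding arguments}\label{sec_final}

\begin{prop}\label{prop_upper}
If $k$ is even, or if $n=2$, then (\ref{weighted}) holds for $P=P_k$ and every $\beta<1/(n+1)$.
\end{prop}

\begin{proof}
Fix $\ep$ and the constants of \S\ref{sec_DZ}. Let $c$ be small in terms of $\rho$, and let $R$ be large. Cover $[-4,4]$ by $I_0=[-cR^{-1/k},cR^{-1/k}]$ and by $O_c(\log R)$ intervals $I$ with $|I|\approx c\,\mathrm{dist}(I,0)$. At the cost of a power of $\log R$, we may assume that $\hat F$ is supported over one box $I^1\times\cdots\times I^n$ formed from these intervals.

If $I^j\neq I_0$, put $g_j(\xi_j)=\xi_j^k$. If $I^j=I_0$, put $g_j(\xi_j)=\pm R^{2/k-1}\xi_j^2$, with a sign of our choice. On the box, $\sum_jg_j=P_k+O(1/R)$. Let $a_j$ be the center of $I^j$, and substitute $\xi_j=a_j+|g_j''(a_j)|^{-1/2}y_j$. Then $I^j$ becomes an interval $|y_j|\leq h_j$ with $h_j\ll c$, and
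\[
g_j=g_j(a_j)+v_jy_j+\phi_j(y_j),\qquad v_j\ll1,\qquad\phi_j''=\pm1+O(c)\ \text{ on }[-h_j,h_j],
\]
where $\phi_j(0)=\phi_j'(0)=0$. Change variables as in (\ref{rescale}). The phase becomes $\sum_j\phi_j(y_j)$, and the weight lies in $\Wcal(v)$ with $v=(v_1,\ldots,v_n,1)$, so that $|v|\approx1$.

Suppose that all the $\phi_j''$ have the same sign. This can be arranged if $k$ is even, or if $n=2$ and some $I^j=I_0$. After a reflection in $\tau$ the sign is positive. Extend each $\phi_j''$ smoothly to $\R$ with values in $1+O(c)$. This gives an elliptic model, and Corollary \ref{cor_elliptic} applies.

In the remaining case $n=2$, $k$ is odd, $g_j=\xi_j^k$ for both $j$, and the signs are opposite. By symmetry and reflection, assume that $h_1\geq h_2$ and $\phi_1''>0$. The box meets $\{|\xi|\geq1/4\}$, so $h_1\gg_c1$. Dilating by $h_1$ gives a hyperbolic or thin model with $h=h_2/h_1$. We again write $v$ for the transformed vector. By Proposition \ref{prop_negative}, it suffices to show that $\Theta\ll_c1$, with $E$ the whole domain.

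For a chart with $A_0=T^{-1/2}I$, we have $|\Lambda^\tr v|\ll T^{-1/2}$ by (\ref{shear}). Any other chart leads to a hyperbolic model $\phi'$. Composing it with the substitutions above gives an affine map $\tilde A$, with linear part $\tilde A_0$, and a number $\tilde T=T/h_1^2\geq T$, such that
\[
P_k(\tilde A\xi')=(\text{affine function of }\xi')\pm\phi'(\xi')/\tilde T,\qquad
\Lambda^\tr v=\big(\tilde A_0^\tr\nabla P_k(\tilde A0),\ \pm1/\tilde T\big).
\]
Choose $\xi'\in U$ such that $a=\tilde A\xi'$ lies in the box, and let $b=\tilde A_0u'$ for any unit vector $u'$. The coefficients of $\phi'$ are bounded, so $\partial_b^iP_k(a)\ll1/T$ for $i\geq2$. Since $n=2<k$, Lemma \ref{lemma_flat} gives $\partial_bP_k(a)\ll T^{-1/3}$. Finally, $\partial_bP_k(\tilde A0)$ differs from $\partial_bP_k(a)$ by $O(1/T)$. Hence $|\Lambda^\tr v|\ll T^{-1/3}$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_odd} and \ref{thm_even}]
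The lower bounds are Propositions \ref{prop_odd}, \ref{prop_CRT} and \ref{prop_uniform}. Theorem \ref{thm_lines} gives $s_k^*(n)\leq1/2$, and by Lemma \ref{lemma_flat} the inequality is strict when $n<k$. This proves parts (i) and (ii) of Theorem \ref{thm_odd}. If $k$ is even or $n=2$, then Proposition \ref{prop_upper} and Lemma \ref{lemma_reduce} give
\[
s_k^*(n)\leq\frac12\Big(1-\frac1{n+1}\Big)=\frac n{2(n+1)} .
\]
This completes part (iii) and Theorem \ref{thm_even}.
\end{proof}

\end{document}
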